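# Unitary monodromy of generalized Lamé equations with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Lin proved that on a rectangular torus the generalized Lamé equation with weight 1 at the four half periods has unitary monodromy only when its potential is even. We extend this to higher weights on two of their three components, and show that it fails on the third for all higher weights. We classify scalar monodromy for arbitrary weights at the half periods. We also prove that on every torus, for every divisor of even degree, only finitely many parameters have unitary monodromy. The main tool is a reality theorem for any number of singular points, which also gives the Shapiro total reality property in genus one.

## 1. Introduction

Let $\Lambda=\mathbb Z+\mathbb Z\tau$, $E=\mathbb C/\Lambda$ and $(\omega_0,\dots,\omega_3)=(0,1,\tau,1+\tau)$. Let $D=\sum m_k[p_k]$ be an effective divisor of even degree $2n>0$. Consider
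$$
y''=qy,\qquad q=\sum_k\frac{m_k(m_k+2)}4\wp(z-p_k)+\sum_kT_k\zeta(z-p_k)+B,\qquad \sum_kT_k=0. \tag{1}
$$
Write $\mathbb T=(T_k)$, and let $\mathcal A(D)$ be the set of such $q$ for which (1) has no logarithmic solutions.

Each $q\in\mathcal A(D)$ has commuting monodromy matrices $M_1,M_2\in SL_2(\mathbb C)$ along $1,\tau$, defined up to sign. Call $q$ *unitarizable* if they are simultaneously conjugate into $SU(2)$, and *scalar* if both are $\pm I$. The conditional stability sets are
$$\sigma_j=\{q\in\mathcal A(D):\operatorname{tr}M_j\in[-2,2]\}.$$

A ratio $f$ of independent solutions is meromorphic on $\mathbb C$, has critical divisor $D$, and has Schwarzian derivative $-2q$. By Liouville's formula, unitarizable potentials correspond to families of solutions of
$$\Delta u+e^u=4\pi\sum m_k\delta_{p_k}\quad\text{on }E. \tag{2}$$
A family has three real parameters if $q$ is scalar, and one otherwise.

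When $p_k=\omega_k/2$, we write $\mathbf m=(m_0,\dots,m_3)$. In this case $\mathbb T=0$ means that $q$ is even. For $\ell=1,2,3$, let $V_\ell\subset\mathcal A(D)$ consist of the potentials with period $\omega_\ell/2$.

### Previously known results

* For $\mathbf m=(1,1,1,1)$, Fu and Lin [FL1] showed that $\mathcal A(D)=V_1\cup V_2\cup V_3$, and that $q$ is scalar exactly when $\mathbb T=0$. Their main theorem says that, for $\tau\in i\mathbb R_{>0}$, $\sigma_1\cap\sigma_2$ is an explicit finite set and $q$ is unitarizable exactly when $\mathbb T=0$. In [FL2] they settled the same weights for all $\tau$.
* For even weights at the half periods, Chen and Lin [CL1] proved that (2) has no *even* solution on a rectangular torus unless
$$m_1+m_2-m_0-m_3\ge4,\ m_1m_2>0,\quad\text{or}\quad m_0+m_3-m_1-m_2\ge4,\ m_0m_3>0.$$
They conjectured that evenness of the solution can be dropped.
* Two points on a horizontal or vertical circle of a rectangular torus were treated for weights $(1,1)$ in [CFL], and for weights $(2,2)$ in [K, CS].
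* For one singular point, finiteness of the number of unitarizable parameters is due to Eremenko [E], and [CL2] gives the bound $n$. For two points of weight 1 the bound is 3 [CFL]. The algebraic geometry of general $D$ is developed in [CWW], which leaves the unitary problem open.

### New results

**Theorem 1.** *Let $\tau\in i\mathbb R_{>0}$ and $p_k=\omega_k/2$.*

**(a)** *For arbitrary weights, $q\in\mathcal A(D)$ is scalar if and only if $\mathbb T=0$ and all four $m_k$ are odd. For odd weights, the number of such $q$ is*
$$\dim\Big(\bigotimes_{k=0}^3\operatorname{Sym}^{(m_k-1)/2}\mathbb C^2\Big)^{SL_2}.$$

*Now suppose $m_0=m_\ell=a$ and the other two weights equal $b$, where $a,b\ge1$ have the same parity.*

**(b)** *If $\ell\in\{1,2\}$, then $q\in V_\ell$ is unitarizable if and only if $\mathbb T=0$ and $a,b$ are odd. For odd $a,b$ there are exactly $(\min(a,b)+1)/2$ such $q$.*

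**(c)** *If $\ell=3$ and $(a,b)\ne(1,1)$, then for all sufficiently large $\operatorname{Im}\tau$ the set $V_3$ contains a unitarizable $q$ with $\mathbb T\neq0$.*

For $a=b=1$, the three components have the same monodromy data up to half-integers [FL1, Theorem 1.4]. So (b) recovers the Fu–Lin unitarity criterion. By (c), for $\mathbf m=(m,m,m,m)$ the implication "unitarizable $\Rightarrow\mathbb T=0$" holds on all rectangular tori **if and only if $m=1$**.

Part (b) is a form of the following exact count.

**Theorem 2.** *Let $\tau\in i\mathbb R_{>0}$ and $k\in\{1,2\}$, and let $a,b\ge1$ have the same parity. The equation*
$$\Delta u+e^u=4\pi(a\delta_0+b\delta_{\omega_k/2})$$
*has no solution if $a,b$ are even. If $a,b$ are odd, it has exactly $(\min(a,b)+1)/2$ one-parameter families of solutions. They correspond to the even potentials in $\mathcal A(D)$.*

Thus the Chen–Lin conjecture is true for all even weights $(a,b,0,0)$ and $(a,0,b,0)$. By Theorem 1(c), it is false for $(m,m,m,m)$ for every even $m\geq 2$. The single case $a=b=2$ of (c) can also be deduced by lifting Kuo's non-even solutions [K] from a rhombic torus.

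The next two theorems allow any number of singular points. Put $R_0=\{\operatorname{Re}z\in\mathbb Z\}$ and $R_1=\{\operatorname{Re}z\in\frac12+\mathbb Z\}$.

**Theorem 3.** *Let $\tau\in i\mathbb R_{>0}$ and $q\in\mathcal A(D)$.*

**(A)** *If $D$ is supported on $R_0$ and $q\in\sigma_1$, then $q$ is real and $\le0$ on $R_0$, away from its poles.*

**(B)** *If $D$ is supported on $R_0\cup R_1$ and $M_1=\pm I$, then $q$ is real and $\le0$ on $R_0\cup R_1$, away from its poles.*

**(C)** *If $D$ is supported on $R_0$ and $q$ is unitarizable, then $M_2=\pm I$ and $M_1\ne\pm I$.*

**Theorem 4.** *For every $\tau$ and every $D$ of even degree, $\sigma_1\cap\sigma_2$ is finite. In particular, (2) has only finitely many families of solutions.*

**Corollary 5.** *A nonconstant meromorphic function on a real curve of genus one, all of whose critical points are real, becomes real after a Möbius transformation of the target.*

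This answers the total reality problem of [ESS] in genus one. It was known in genus zero [EG], in degree at most four [DEISS], and for genus large relative to the degree [ESS, De].

For higher weights, $\mathcal A(D)$ can be larger than $V_1\cup V_2\cup V_3$. Theorems 1(a), 3 and 4 apply to all of it, but we do not list all unitarizable potentials for four arbitrary weights.

**Sources of the method.** Deducing reality from the symmetry of Gaudin Hamiltonians is the idea of Mukhin, Tarasov and Varchenko [MTV]. Elliptic Bethe vectors and their Weyl antisymmetrization come from Felder and Varchenko [FV]. Their relation to pairs of theta functions is studied in [TV]. We prove the facts about them that we need. Section 6 is in the spirit of Krichever's real-normalized differentials.

## 2. Preliminaries

Let $\theta$ be the odd Jacobi theta function with $\theta'(0)=1$, so that
$$\theta(z+1)=-\theta(z),\qquad\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z).$$
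Put
$$\xi=\theta'/\theta,\qquad\Theta=\prod\theta(z-p_k)^{m_k},\qquad\gamma=\exp\Big(-\pi in\tau+\pi i\sum m_kp_k\Big).$$

For a basis $y_1,y_2$ of solutions of (1), the vector $\mathbf Q=\sqrt\Theta\,(y_1,y_2)^t$ is entire and nowhere zero. Its Wronskian is a constant multiple of $\Theta$. We fix the signs of $M_1,M_2$ by
$$\mathbf Q(z+1)=M_1\mathbf Q(z),\qquad \mathbf Q(z+\tau)=\gamma e^{-2\pi inz}M_2\mathbf Q(z).$$
A common left eigenvector of $M_1,M_2$, applied to $\mathbf Q$, gives an *eigenfunction* $Q$. This is a theta function of order $n$, so up to a constant $Q=e^{cz}\prod_{i=1}^n\theta(z-z_i)$. Its eigenvalues are
$$\rho_1=(-1)^ne^c,\qquad \rho_2=(-1)^n\exp\Big(c\tau+2\pi i\sum z_i-\pi i\sum m_kp_k\Big). \tag{3}$$
The logarithmic derivative $\phi$ of $Q/\sqrt\Theta$ is elliptic, and
$$\phi=c+\sum_i\xi(z-z_i)-\tfrac12\sum_km_k\xi(z-p_k),\qquad q=\phi'+\phi^2. \tag{4}$$

Unitarizability means that the projective monodromy group is relatively compact. It is therefore unchanged on passing to a sublattice of finite index.

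**Lemma 6.** *The set $\mathcal A(D)$ is a finite union of points and irreducible affine curves. None of these curves is contained in $\sigma_1$ or in $\sigma_2$. The set $\sigma_1\cap\sigma_2$ is compact.*

*Proof.* Write $q=\sum_{j\geq0} b_j(z-p_k)^{j-2}$ and $m=m_k$. The Frobenius recursion for the exponent $-m/2$ is
$$j(j-m-1)c_j=\sum_{i=1}^jb_ic_{j-i},\qquad c_0=1.$$
The obstruction at $j=m+1$ is a weighted homogeneous polynomial of degree $m+1$, where $\deg b_i=i$. Its coefficient of $b_1^{m+1}$ is nonzero. Since $b_1=T_k$ and $b_i=O(1+|B|+|\mathbb T|)$, we get $|\mathbb T|^2=O(1+|B|+|\mathbb T|)$ on $\mathcal A(D)$. Hence $|\mathbb T|^2=O(1+|B|)$.

So $B$ is a proper function on the algebraic set $\mathcal A(D)$. This set therefore has dimension at most one, and $B$ maps each of its curves onto $\mathbb C$.

Fix a line $z_0+\mathbb R\omega_j$ without poles. If $q\in\sigma_j$, some nonzero solution $\psi(t)=y(z_0+t\omega_j)$ has a multiplier of modulus one. Integration by parts gives
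$$\int_0^1\big(|\psi'|^2+\omega_j^2\,q(z_0+t\omega_j)|\psi|^2\big)\,dt=0. \tag{5}$$
Thus $\omega_j^2B$ lies within $O((1+|B|)^{1/2})$ of the negative real axis. This gives the second assertion. As $\tau^2\notin\mathbb R_{>0}$, it also gives the third. ∎

## 3. Proof of Theorem 3

### 3.1. Reduction to simple singularities

**Lemma 7.** *Assume the hypotheses of (A) or (B), and let $R$ be $R_0$ or $R_0\cup R_1$ respectively. Then $q$ is a limit, locally uniformly off $D$, of potentials $\tilde q\in\mathcal A(\tilde D)$ with the same $M_1$ such that:*

1. *$\tilde D$ consists of $2n$ distinct points of $R$;*
2. *some eigenfunction has only simple zeros;*
3. *if $M_1=\pm I$, then $\tilde M_2$ has distinct eigenvalues.*

*Proof.* Let $G$ be the centralizer of $M_1$ in $GL_2(\mathbb C)$; it is connected. Write $M_1=e^X$ with $X$ commuting with $G$. Let $\mathcal X$ be the set of pairs $(A,\mathbf Q)$, with $A\in G$ and $\mathbf Q$ entire, such that
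$$\mathbf Q(z+1)=M_1\mathbf Q(z),\qquad\mathbf Q(z+\tau)=e^{-2\pi inz}A\mathbf Q(z).$$
These conditions say that $\mathbf Q=e^{zX}\sum_k v_ke^{2\pi ikz}$ with $Av_{k+n}=e^{2\pi ik\tau}e^{\tau X}v_k$. Every choice of $v_0,\dots,v_{n-1}$ gives a convergent series. So $\mathcal X\cong G\times\mathbb C^{2n}$ is a connected complex manifold.

Let $x_0\in\mathcal X$ come from $q$. For $x$ near $x_0$, the vector $\mathbf Q_x$ is nowhere zero. Its Wronskian $W_x$ has a zero divisor $\pi(x)\in\operatorname{Sym}^{2n}E$ that depends holomorphically on $x$. The components of $\mathbf Q_x/\sqrt{W_x}$ solve (1) for a potential $q_x\in\mathcal A(\pi(x))$, and $q_x\to q$ as $x\to x_0$.

The action $g\cdot(A,\mathbf Q)=(gAg^{-1},g\mathbf Q)$ of $G$ is free near $x_0$. Choose a small transversal $\mathcal S$ through $x_0$. It has dimension $2n$.

We claim that $x_0$ is isolated in $\mathcal S\cap\pi^{-1}(D)$. Let $x$ be a nearby point of this fibre. By Lemma 6, the level set of $\operatorname{tr}M_1$ through $q$ is discrete in $\mathcal A(D)$, so $q_x=q$. The ratio $W_x/W_{x_0}$ has the form $Ce^{2\pi ikz}$ with $k\in\mathbb Z$, and $k=0$ by continuity. Hence $\mathbf Q_x=g\mathbf Q_{x_0}$ with $g\in G$ near $I$. So $x=x_0$, proving the claim.

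Consequently, after shrinking, $\pi|_{\mathcal S}$ is a finite proper map onto a neighbourhood of $D$, and $x_0$ is the only preimage of $D$.

Let $\mathcal B\subset\mathcal X$ be the set where some eigenfunction has a multiple zero. If $M_1=\pm I$, add the set where $A$ has a double eigenvalue. The set $\mathcal B$ is $G$-invariant. It is analytic by the proper mapping theorem, since the eigenvector and the zero range over $\mathbb P^1\times E$.

Moreover $\mathcal B\ne\mathcal X$. If $M_1$ is diagonalizable, take $A$ with distinct eigenvalues. The two eigenfunctions are then arbitrary theta functions with the prescribed multipliers. If $M_1$ is a Jordan block, the same holds for the single eigenfunction. A generic such theta function has simple zeros.

It follows that $\pi(\mathcal B\cap\mathcal S)$ is a nowhere dense analytic set. Reduced divisors supported on $R$ accumulate at $D$ and form a totally real submanifold of real dimension $2n$. No open part of this submanifold lies in a nowhere dense analytic set. So we can choose such divisors $\tilde D\to D$ outside $\pi(\mathcal B\cap\mathcal S)$, and take their preimages in $\mathcal S$. ∎

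The conclusions of (A) and (B) pass to limits. In §§3.2–3.4 we therefore assume properties 1–3 for $q$ itself. Thus $D=[p_1]+\dots+[p_{2n}]$ and the $z_i$ are distinct in $E$. They also differ from the $p_k$, because the Wronskian is nonzero at a simple zero of $Q$.

### 3.2. The potential as an eigenvalue

Let
$$K(x,\lambda)=\frac{\theta(x+\lambda)}{\theta(x)\theta(\lambda)}=\frac1x+\xi(\lambda)+O(x).$$
It is symmetric and 1-periodic in each variable, and
$$K(x+\tau,\lambda)=e^{-2\pi i\lambda}K(x,\lambda),\qquad K(-x,-\lambda)=-K(x,\lambda).$$
We use two classical identities, both verified by comparing poles and multipliers:
$$
\begin{aligned}
K(x,\lambda)K(y,\lambda)&=\big(\xi(x)+\xi(y)-\partial_\lambda\big)K(x+y,\lambda),\\
K(x,\lambda)K(x,-\lambda)&=\xi'(\lambda)-\xi'(x).
\end{aligned}\tag{6}
$$

Let $\mathbb V=(\mathbb C^2)^{\otimes2n}$, with basis $v_\pm$ in each factor. Let $e_k,f_k,h_k$ be the standard $\mathfrak{sl}_2$ generators on the $k$th factor, and put $\mathbb V_0=\ker\sum h_k$. Define operators on $\mathbb V$-valued functions of $\lambda$:
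$$\mathsf E(z)=\sum K(z-p_k,\lambda)e_k,\qquad \mathsf F(z)=\sum K(z-p_k,-\lambda)f_k,\qquad \mathsf H(z)=\sum\xi(z-p_k)h_k,$$
$$\mathsf D(z)=\partial_\lambda-\tfrac12\mathsf H(z),\qquad \mathsf S(z)=\mathsf D^2+\tfrac12(\mathsf{EF}+\mathsf{FE}).$$
Set
$$\Psi(\lambda)=e^{c\lambda}\,\mathsf F(z_1)\cdots\mathsf F(z_n)\,v_+^{\otimes2n}\in\mathbb V_0.$$
This function is holomorphic off $\Lambda$, and $\Psi(\lambda+1)=e^c\Psi(\lambda)$. It is nonzero, since its leading term at $0$ is $(-\lambda)^{-n}(\sum f_k)^nv_+^{\otimes 2n}$.

**Lemma 8** (cf. [FV, TV]). $\mathsf S(z)\Psi=q(z)\Psi$.

*Proof.* Primes on operators denote $\partial_z$. The first identity in (6), and then the limit $w\to z$, give
$$[\mathsf D(z),\mathsf F(w)]=\xi(z-w)\mathsf F(w)-K(z-w,\lambda)\mathsf F(z),\qquad[\mathsf D,\mathsf F]=-\mathsf F'-\xi(\lambda)\mathsf F.$$
The second identity gives $\mathsf S=\mathsf D^2-\frac12\mathsf H'+\mathsf{FE}$ on $\mathbb V_0$.

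Let $\Psi_i$ and $\Psi_{ij}$ be $\Psi$ with the indicated factors omitted. Put $K_i=K(z-z_i,\lambda)$, $\xi_i=\xi(z-z_i)$ and $\Phi=\sum K_i\Psi_i$. The commutator formula yields
$$\mathsf D\Psi=\phi\Psi-\mathsf F\Phi,\qquad\mathsf D\Psi_i=(\phi-\xi_i)\Psi_i-\mathsf F\sum_{j\ne i}K_j\Psi_{ij}.$$
Apply $\mathsf D+\partial_z$ to the first equation and use (4):
$$(\mathsf D^2-\tfrac12\mathsf H')\Psi=q\Psi-\mathsf F\Gamma,\qquad\Gamma=(\phi-\xi(\lambda))\Phi+\mathsf D\Phi+\partial_z\Phi.$$
It remains to prove $\Gamma=\mathsf E\Psi$. Since $\partial_zK_i=\partial_\lambda K_i+(\xi(\lambda)-\xi_i)K_i$,
$$\Gamma=2\sum_i\big(\partial_\lambda K_i+(\phi-\xi_i)K_i\big)\Psi_i-\mathsf F\sum_{i\ne j}K_iK_j\Psi_{ij},$$
where the last sum is over ordered pairs. As functions of $z$, both $\Gamma$ and $\mathsf E\Psi$ have at most simple poles, and have multipliers $1$ and $e^{-2\pi i\lambda}$.

At $z_i$ the function $\phi-\xi_i$ vanishes, because $q$ is regular there. The residue of $\Gamma$ at $z_i$ is therefore
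$$2\sum_{j\ne i}K(z_i-z_j,\lambda)\big(\Psi_j-\mathsf F(z_i)\Psi_{ij}\big)=0.$$
At $p_k$, put $\alpha_i=K(z_i-p_k,-\lambda)$. The residue of $\Gamma$ is
$$\sum_i\alpha_i\Psi_i-f_k\sum_{i\neq j}\alpha_i\alpha_j\Psi_{ij}.$$
This equals $e_k\Psi$, because $[e_k,\mathsf F(z_i)]=\alpha_ih_k$ and $[h_k,\mathsf F(z_j)]=-2\alpha_jf_k$.

So $\Gamma-\mathsf E\Psi$ is entire with multipliers $1$ and $e^{-2\pi i\lambda}$. It must vanish for $\lambda\notin\Lambda$. ∎

### 3.3. Proof of (A)

Here $|e^c|=1$. Let $z\in R_0$ be a regular point, and let $\lambda\in\tau/2+\mathbb R$. In the $k$th factor make $v_\pm$ orthogonal, with $\|v_+\|^2=1$ and $\|v_-\|^2=e^{2\pi ip_k}>0$. Then $h_k^*=h_k$ and $e_k^*=e^{-2\pi ip_k}f_k$.

For $x=z-p_k$ we have $\bar x\equiv-x\pmod{\mathbb Z}$. Therefore
$$\overline{\xi(x)}=-\xi(x),\qquad\overline{K(x,\lambda)}=K(-x,\lambda-\tau)=-e^{-2\pi ix}K(x,-\lambda).$$
So $\mathsf D$ is formally skew-adjoint, and $\mathsf F=-w\mathsf E^*$ with $w=e^{2\pi iz}>0$. Pair Lemma 8 with $\Psi$ and integrate over one period. The boundary terms cancel, and
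$$q(z)\int\|\Psi\|^2=-\int\Big(\|\mathsf D\Psi\|^2+\frac w2\|\mathsf E\Psi\|^2+\frac w2\|\mathsf E^*\Psi\|^2\Big). \tag{7}$$
Hence $q(z)$ is real and nonpositive. ∎

### 3.4. Proof of (B)

Here $e^c=\pm1$ and $\rho_2^2\ne1$. Use the standard inner product and real $\lambda$. For $z\in R_0\cup R_1$, the number $x=z-p_k$ again satisfies $\bar x\equiv-x\pmod{\mathbb Z}$. So $\mathsf D$ is formally skew-adjoint and $\mathsf F=-\mathsf E^*$. However, $\Psi$ has poles on the real line, and we must remove them.

Let $\mathsf w$ exchange $v_+$ and $v_-$ in every factor, and put $(\mathcal W\Psi)(\lambda)=\mathsf w\Psi(-\lambda)$. Conjugation by $\mathcal W$ exchanges $\mathsf E$ and $\mathsf F$ and negates $\mathsf D$. Thus
$$\tilde\Psi=\Psi-(-1)^n\mathcal W\Psi$$
satisfies
$$\mathsf S\tilde\Psi=q\tilde\Psi,\qquad\tilde\Psi(\lambda+1)=e^c\tilde\Psi(\lambda),\qquad\mathcal W\tilde\Psi=-(-1)^n\tilde\Psi.$$

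*The function $\tilde\Psi$ is nonzero.* Let $\Psi^J$ be the coordinate with $v_-$ in the positions $J$, where $|J|=n$. Under $\lambda\mapsto\lambda+\tau$ it has multiplier
$$\mu_J=\exp\Big(c\tau+2\pi i\sum z_i-2\pi i\sum_{k\in J}p_k\Big).$$
The coordinate $(\mathcal W\Psi)^J$ has multiplier $\mu_{J^c}^{-1}$. By (3), $\mu_J\mu_{J^c}=\rho_2^2\neq1$. So a nonzero coordinate of $\Psi$ cannot cancel.

*The function $\tilde\Psi$ is regular at $0$.* Near $\lambda=0$,
$$\mathsf S=\partial_\lambda^2-\mathsf H\partial_\lambda-\lambda^{-2}\mathsf C+O(\lambda^{-1}),\qquad \mathsf C=\tfrac12\sum_{k,l}(e_kf_l+f_le_k).$$
As a $GL_2$-module, $\mathbb V$ is a sum of modules $\operatorname{Sym}^{2d}\mathbb C^2\otimes\det^{n-d}$ with $0\le d\le n$. On the zero weight space of such a summand, $\mathsf C=d(d+1)$ and $\mathsf w=(-1)^{n-d}$.

Suppose $\tilde\Psi$ has leading term $\lambda^{-d}v$ with $d>0$. The eigenvalue equation gives $\mathsf Cv=d(d+1)v$. Hence $\mathcal W(\lambda^{-d}v)=(-1)^n\lambda^{-d}v$. This contradicts $\mathcal W\tilde\Psi=-(-1)^n\tilde\Psi$.

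By periodicity, $\tilde\Psi$ is regular on all of $\mathbb R$. So (7) holds for $\tilde\Psi$ with $w=1$, which proves (B). ∎

In both (A) and (B), reflection gives $q(-\bar z)=\overline{q(z)}$. The change of variable $z\mapsto z/\tau$ gives a rotated form of (B):

**(B′)** *If $D$ is supported on $\mathbb R+\frac\tau2\mathbb Z$ and $M_2=\pm I$, then $q(\bar z)=\overline{q(z)}$.*

### 3.5. Proof of (C)

Suppose $M_1=\pm I$. Then (B) gives $\tau^2q\ge0$ on $R_1$, which contains no poles. As $q\not\equiv0$, this contradicts (5) with $j=2$. So $M_1$ has two distinct eigenvalues of modulus one.

Choose the representatives $p_k$ in $i\mathbb R$, and write $g^*(z)=\overline{g(-\bar z)}$. Then $\Theta^*=\Theta$ and $\gamma$ is real. By (A), $q^*=q$. So $*$ preserves the span of the components of $\mathbf Q$.

If $Q$ has eigenvalues $(\rho_1,\rho_2)$, then $Q^*$ has eigenvalues $(\bar\rho_1^{-1},\bar\rho_2)=(\rho_1,\bar\rho_2)$. Since $\rho_1$ is simple, $Q^*$ is proportional to $Q$. Hence $\rho_2$ is real, so $\rho_2=\pm1$. As $M_2$ is diagonalizable, $M_2=\pm I$. ∎

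### 3.6. Proof of Corollary 5

The function $f$ has critical points, so the curve has real points. Write it as $\mathbb C/\Lambda'$, with involution $z\mapsto-\bar z$ and $\Lambda'\cap\mathbb R=\mathbb Z$. Its real points lift to $R_0\cup R_1$.

The function $f$ is elliptic for the rectangular lattice $\mathbb Z\oplus(\Lambda'\cap i\mathbb R)$. By (B), its Schwarzian derivative is real on $i\mathbb R$. So some Möbius transform of $f$ is real on an arc of $i\mathbb R$. By reflection, it is a real function. ∎

## 4. Proofs of Theorems 1(a), 1(b) and 2

We use the following theorem [EGSV]. Fix distinct points of $\mathbb{RP}^1$ and multiplicities $l_k\geq 0$. The number of rational functions with exactly this critical divisor, up to Möbius transformations of the target, is the Kostka number $\dim(\bigotimes_k\operatorname{Sym}^{l_k}\mathbb C^2)^{SL_2}$.

**Proof of Theorem 1(a).** First let $q$ be even. Then $f(\omega_k-z)=\mu_k(f(z))$ for Möbius maps $\mu_k$ with $\mu_k^2=\mathrm{id}$. The map $\mu_k$ fixes $f(\omega_k/2)$ with multiplier $(-1)^{m_k+1}$. So $\mu_k=\mathrm{id}$ exactly when $m_k$ is odd. The projective monodromy along $\omega_k$ is $\mu_k\mu_0$. Hence $q$ is scalar if all weights are odd.

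Conversely, let $q$ be scalar, so that $f$ is elliptic. Both (B) and (B′) apply, and together they show that $q$ is even. All the $\mu_k$ then coincide.

If they are not the identity, normalize $f$ to be odd. Every half period is then a zero or pole of $f$. All critical points of $f$ are half periods, so the nonconstant elliptic function $f'/f$ has no zeros. This is impossible. Hence $f$ is even and all $m_k$ are odd.

The functions $f$ so obtained are exactly $r\circ\wp$, where $r$ is rational with critical divisor $\sum\frac{m_k-1}2[\wp(\omega_k/2)]$. These four points lie on $\mathbb{RP}^1$, so [EGSV] gives the count. ∎

For odd weights $a,a,b,b$, the Clebsch–Gordan rule evaluates this count as $(\min(a,b)+1)/2$.

**Proof of Theorem 2.** After a rotation we may take $D=a[0]+b[\tau/2]$. Let $q$ be unitarizable. By (A), $q(-\bar z)=\overline{q(z)}$. By (C), $M_2=\pm I$ and $\operatorname{tr}M_1\in(-2,2)$. By (B′), $q(\bar z)=\overline{q(z)}$. So $q$ is even and not scalar.

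*Suppose $a,b$ are even.* Then $q+t\in\mathcal A(D)$ for every $t\in\mathbb C$, since the potential is even about each pole and the exponent differences are odd.

By Lemma 6, $\operatorname{tr}M_2(q+t)$ is a nonconstant holomorphic function of $t$. It equals $\pm2$ at $t=0$. So there are $t_\nu\to0$ with $\operatorname{tr}M_2(q+t_\nu)\in(-2,2)$. Since $q$ is real and regular on $R_1$, identity (5) forces $t_\nu\in\mathbb R$.

For real $t$, the solutions are single-valued meromorphic functions and have a basis that is real on $\mathbb R$. So $\operatorname{tr}M_1(q+t_\nu)$ is real, and it lies in $(-2,2)$ for large $\nu$. Then $q+t_\nu$ is unitarizable with $M_2\ne\pm I$, contradicting (C). Hence no unitarizable potential exists.

*Suppose $a,b$ are odd.* On $\mathbb C/(2\mathbb Z+\tau\mathbb Z)$, the divisor lifts to the four half periods with weights $(a,a,b,b)$. An even potential for the lifted divisor automatically has period 1, by its form (1). So the even potentials on the two tori are the same. By Theorem 1(a) there are $(\min(a,b)+1)/2$ of them. They are scalar on the cover, hence unitarizable on $E$. ∎

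**Proof of Theorem 1(b).** The elements of $V_\ell$ are exactly the potentials of Theorem 2 on the rectangular torus $E/\langle\omega_\ell/2\rangle$. Unitarizability is the same on both tori. ∎

## 5. Proof of Theorem 1(c)

We first construct a potential with $M_2=\pm I$, and then use (B′) to show that it is unitarizable.

Put $\tau'=(1+\tau)/2$ and $\Lambda'=\mathbb Z+\mathbb Z\tau'$. In this section $\theta$ and $\xi$ refer to $\Lambda'$, and $n=(a+b)/2\ge2$. Let
$$\phi=c+\sum_{i=1}^n\xi(z-z_i)-\frac a2\xi(z)-\frac b2\xi(z-\tfrac12),$$
where $0,\frac12,z_1,\dots,z_n$ are distinct modulo $\Lambda'$. The potential $q=\phi'+\phi^2$ is regular at the $z_i$ exactly when
$$c+\sum_{l\ne i}\xi(z_i-z_l)-\frac a2\xi(z_i)-\frac b2\xi(z_i-\tfrac12)=0\qquad(1\le i\le n). \tag{8}$$
In that case $q\in V_3$. Indeed, $y=\exp\int\phi$ has exponents $-a/2$ and $-b/2$ at $0$ and $\frac12$, so the second solution $y\int y^{-2}$ has no logarithms.

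**Step 1: the limiting system.** Choose $d\in\{1,2\}$ so that $j=n-d$ is positive and odd. Take the roots $z_i$ to be
$$t_1,\dots,t_d,\qquad \tau'/2+s_1,\dots,\tau'/2+s_j.$$
Put $\epsilon=c+j\pi i$, $X_i=\tan\pi t_i$ and $\kappa=e^{\pi i\tau'}$. The standard Fourier expansions give
$$\xi(z)=\pi\cot\pi z+O(\kappa^2),\qquad\xi(z\pm\tau'/2)=\mp\pi i+O(\kappa).$$
The error terms are holomorphic in $(z,\kappa)$ for bounded $z$ and small $\kappa$. At $\kappa=0$, system (8) becomes
$$\epsilon+\pi\sum_{l\ne i}\cot\pi(s_i-s_l)=0\qquad(1\le i\le j), \tag{9}$$
$$\frac{2\epsilon}\pi+2\sum_{l\ne i}\frac{1+X_iX_l}{X_i-X_l}=\frac a{X_i}-bX_i\qquad(1\le i\le d). \tag{10}$$

Prescribe $\sum s_i=s$. Then (9) is solved by $\epsilon=0$ and $s_i=\text{const}+i/j$. This solution is nondegenerate. Summing the linearized equations gives $\dot\epsilon=0$. What remains is a graph Laplacian with positive weights $\sin^{-2}(\pi(i-l)/j)$. So all $\dot s_i$ are equal, and they vanish because their sum does.

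Now solve (10) with $\epsilon=0$. For $d=1$, take the simple root $X_1=\sqrt{a/b}$. For $d=2$, the sum of the equations is $(X_1+X_2)\big(a/(X_1X_2)-b\big)=0$. Where $X_1+X_2\ne0$, the system reduces by invertible operations to
$$X_1X_2=\frac ab,\qquad(X_1-X_2)^2=-\frac{2(a+b)}{b^2}.$$
This gives $(X_1+X_2)^2=2(2ab-a-b)/b^2$, which is positive because $(a,b)\ne(1,1)$. The Jacobian is a nonzero multiple of $X_1^2-X_2^2$, so it is nonzero.

In both cases the $X_i$ are distinct and have nonzero real part. So they come from admissible points $t_i^0$. Also $\sum1/X_i\ne0$.

Define $s^0$ by $4(s^0+\sum t_i^0)=b+1$. The implicit function theorem gives a solution of (8) that is holomorphic in $(s,\kappa)$ near $(s^0,0)$. It satisfies $\epsilon=O(\kappa)$ and $t_i=t_i^0+O(\kappa)$, uniformly in $s$. The residue of $q$ at $0$ is
$$T_0=-a\Big(c-\sum\xi(z_i)\Big)=\pi a\sum 1/X_i+O(\kappa),$$
which is nonzero for small $\kappa$.

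**Step 2: making $M_2$ scalar.** As $\operatorname{Im}\tau\to\infty$ we have $\tau\kappa\to0$. By Rouché's theorem, for every large $\operatorname{Im}\tau$ there is $s$ near $s^0$ with
$$\epsilon\tau+4\pi i\Big(s+\sum t_i\Big)=\pi i(b+1).$$
By (3), the eigenvalues $\rho_1',\rho_2'$ along $1,\tau'$ then satisfy
$$\rho_1'=\pm e^\epsilon,\qquad(\rho_2')^2=-e^\epsilon\ne1. \tag{11}$$
So the monodromy for $\Lambda'$ is diagonalizable, and the monodromy along $\tau=2\tau'-1$ is $\pm I$.

**Step 3: unitarity.** Apply (B′) on $E$ to get $q(\bar z)=\overline{q(z)}$. The lattice $\Lambda'$ is invariant under conjugation. So $\overline{\phi(\bar z)}$ is also a $\Lambda'$-elliptic solution of $\phi'+\phi^2=q$, with data $(\bar c,\bar z_i)$.

This solution differs from $\phi$. Otherwise $\sum(z_i-\bar z_i)$ would lie in $\Lambda'\cap i\mathbb R=\mathbb Z\tau$. But this sum is $j\tau/2+O(1)$, and $j$ is odd.

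Hence $\overline{\phi(\bar z)}$ belongs to the second eigenfunction, whose eigenvalues are the inverses of the first. This gives $e^{2\bar c}=e^{-2c}$, so $\operatorname{Re}\epsilon=0$. By (11), $|\rho_1'|=|\rho_2'|=1$. Thus $q$ is unitarizable, and $T_0\ne0$. ∎

## 6. Proof of Theorem 4

Suppose $\sigma_1\cap\sigma_2$ is infinite. By Lemma 6 it accumulates at a point on a branch of an irreducible curve $C\subset\mathcal A(D)$, and both traces are nonconstant on $C$.

In a local parameter on this branch, $\sigma_1$ is a finite union of analytic arcs issuing from that point. On one of them, $\operatorname{tr}M_2\in[-2,2]$ along a sequence tending to the endpoint. By analyticity, $\operatorname{tr}M_2$ is real on this arc and monotone near the endpoint. So $C\cap\sigma_1\cap\sigma_2$ contains an arc.

Every $q\in C$ has a representation (4). Fix a regular point $z_0$, and describe $\phi$ by the coordinates
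$$(z_1,\dots,z_n,\phi(z_0))\in(E\setminus\{z_0\})^n\times\mathbb C.$$
In these coordinates the relation $q=\phi'+\phi^2$ is algebraic. Among any $n+1$ choices of $z_0$, one works for infinitely many $q\in C$. The resulting variety therefore contains an irreducible curve dominating $C$. Let $Y$ be its smooth projective model, and lift a subarc to an arc $\alpha\subset Y$.

The $z_i$ extend to holomorphic maps $Y\to E$, so $\beta=\sum dz_i$ is a holomorphic differential. By (4), $c$ is locally meromorphic on $Y$ and well defined modulo $2\pi i$. The function $\operatorname{Re}c=\log|\rho_1|$ vanishes on $\alpha$. It does not vanish identically, since $C\not\subset\sigma_1$. By the maximum principle, $dc$ has a pole.

Along $\alpha$, both $d\log\rho_1=dc$ and $d\log\rho_2=\tau\,dc+2\pi i\beta$ are purely imaginary. Hence the meromorphic function
$$g=\tau+2\pi i\,\beta/dc$$
is real on $\alpha$. At every pole of $dc$ it equals $\tau$. In particular, $g$ is nonconstant. The meromorphic function $h=i\,dc/dg$ is also real on $\alpha$.

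The image of $(g,h):Y\to\mathbb P^1\times\mathbb P^1$ is an irreducible curve with infinitely many real points, so it is invariant under complex conjugation. The poles of $h\,dg$ on its normalization therefore form a conjugation-invariant set.

But $h\,dg$ pulls back to $i\,dc$, so these poles are exactly the images of the poles of $dc$. They form a nonempty set on which $g=\tau$. This forces $\bar\tau=\tau$, a contradiction. ∎
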